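\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\define}[1]{\textit{#1}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\fs}{FS}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\ip}{\mathrm{IP}}
\newcommand{\aip}{\mathrm{AIP}}
\newcommand{\cube}{\mathrm{C}}
\newcommand{\intd}{\,\mathrm{d}}

\title{Polynomial multiple recurrence over countable fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the set of return times in the polynomial Szemer\'edi theorem for commuting actions of a countably infinite field is $\ip^*_r$, for some $r$, up to a set of zero Banach density. The lower bound on the intersections depends only on the measure of the set and on the number and degree of the polynomials. The same holds for commuting transformations, which answers a question of Bergelson up to a set of zero density.
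\end{abstract}

\maketitle

\section{Introduction}

Fix a countably infinite field $F$, polynomials $\phi_1,\dots,\phi_k\in F[x]$ that vanish at $0$, and commuting measure preserving actions $T_1,\dots,T_k$ of $(F,+)$ on a probability space $(X,\mathscr{B},\mu)$. We will show that if $\mu(B)>0$ then
\begin{equation*}
\{u\in F:\mu(B\cap T_1^{\phi_1(u)}B\cap\dots\cap T_k^{\phi_k(u)}B)>c\}
\end{equation*}
becomes $\ip^*_r$ once a set of zero Banach density is added to it. Here $c>0$ depends only on $\mu(B)$, on $k$ and on the degrees. For $k=1$ this is due to Bergelson and Robertson \cite{BR}, with any $c<\mu(B)^2$. For general $k$, Bergelson, Leibman and McCutcheon \cite{BLM} showed that the set is syndetic for some $c>0$. We use the following notions of size.

\begin{definition}
Let $G$ be a countable abelian group. For $x_1,\dots,x_r\in G$ write $\fs(x_1,\dots,x_r)$ for the set of sums $\sum_{i\in\alpha}x_i$ over non-empty $\alpha\subset\{1,\dots,r\}$. Such a set is an \define{$\ip_r$ set}, and a set meeting all of them is \define{$\ip^*_r$}. Finite non-empty sets $\Psi_N\subset G$ form a \define{F\o lner sequence} if $|\Psi_N\triangle(\Psi_N+u)|/|\Psi_N|\to0$ for each $u\in G$. A set is \define{null} if it has density zero along every F\o lner sequence, or equivalently if every invariant mean vanishes on it. A function $e:G\to\mathbb{R}$ is \define{null} if $\{|e|\ge\epsilon\}$ is null for each $\epsilon>0$. A set is \define{almost $\ip^*_r$}, or $\aip^*_r$, if its union with some null set is $\ip^*_r$.
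\end{definition}

A map between abelian groups is a \define{polynomial map of degree at most $d$} if all its $(d+1)$-fold differences vanish. A map between vector spaces over $F$ is an \define{$F$-polynomial of degree at most $d$} if it is a sum of maps $u\mapsto M(u,\dots,u)$, each $M$ being $F$-multilinear in between $1$ and $d$ variables. Thus $F$-polynomials vanish at $0$. In finite dimensions they are the polynomials considered in \cite{BR}. All actions on probability spaces preserve the measure. The main result is as follows.

\begin{theorem}
\label{thm:fields}
For every $\delta>0$ and $k,d\in\mathbb{N}$ there is $c=c(\delta,k,d)>0$ with the following property. Let $V$ and $W$ be vector spaces of finite or countable dimension over a countably infinite field $F$, and let $\phi_1,\dots,\phi_k:V\to W$ be $F$-polynomials of degree at most $d$. For any action $T$ of $W$ on a probability space $(X,\mathscr{B},\mu)$ and any $B\in\mathscr{B}$ with $\mu(B)\ge\delta$, the set
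\begin{equation}
\label{eqn:returns}
\{u:\mu(B\cap T^{\phi_1(u)}B\cap\dots\cap T^{\phi_k(u)}B)>c\}
\end{equation}
is $\aip^*_r$ in $V$ for some $r\in\mathbb{N}$.
\end{theorem}

Commuting actions of $F$ correspond to $W=F^k$. The proof also applies to arbitrary polynomial maps on a class of groups that includes $\mathbb{Z}^n$.

\begin{theorem}
\label{thm:groups}
Let $G$ and $W$ be countable abelian groups, and suppose that $nG$ has finite index in $G$ for every $n\in\mathbb{N}$. Let $\phi_1,\dots,\phi_k:G\to W$ be polynomial maps of degree at most $d$ that vanish at $0$. For any action $T$ of $W$ on $(X,\mathscr{B},\mu)$ and any $B$ with $\mu(B)\ge\delta$, the set \eqref{eqn:returns}, with the same constant $c(\delta,k,d)$, is $\aip^*_r$ in $G$ for some $r\in\mathbb{N}$.
\end{theorem}

Theorem~\ref{thm:fields} implies that \eqref{eqn:returns} belongs to every essential idempotent ultrafilter. This extends to multiple recurrence the positivity assertion in the theorem of McCutcheon and Windsor \cite{MW}. Over $\mathbb{Z}^n$, the return times are $\ip^*_r$ when the polynomials are linear \cite{FK85}, and in general they meet every infinite IP set \cite{BM}. Bergelson asked \cite[p.~41]{Ber96} whether they are always $\ip^*_r$. Theorem~\ref{thm:groups} says that they are, up to a null set. Conclusions of this kind were known for powers of one transformation \cite{BL18a} and for commuting transformations along linearly independent polynomials \cite{BZ}.

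We have not been able to remove the null set, and our $r$ depends on the system. The statement without a null set would follow from the density polynomial Hales--Jewett conjecture (see \cite{BZ,Far}), which we do not prove. The hypotheses on $F$ and $G$ are tied to the same conjecture. By a result of Zelada \cite{Zel}, dropping either of them would, already for $k=1$, settle its symmetric difference version in every degree.

Both theorems rest on a description of multiple correlations. A \define{correlation function of type $(m,d)$} on $G$ is a function
\begin{equation}
\label{eqn:correlation}
a(u)=\int T^{\phi_1(u)}f_1\cdots T^{\phi_m(u)}f_m\intd\mu.
\end{equation}
Here $T$ is an action of a countable abelian group $W$ on a probability space, the $\phi_l:G\to W$ are polynomial maps of degree at most $d$ (possibly constant), and the $f_l$ are measurable with values in $[-1,1]$. Nilspaces are recalled in Section~\ref{sec:nil}.

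\begin{theorem}
\label{thm:structure}
For all $m,d\in\mathbb{N}$ there is $s\in\mathbb{N}$ with the following property. If $a$ is a correlation function of type $(m,d)$ on a countable abelian group $G$, then there are a compact $s$-step nilspace $Z$, an action $S$ of $G$ on $Z$ by translations, a point $z\in Z$ and a continuous $g:Z\to\mathbb{R}$ such that $u\mapsto a(u)-g(S^uz)$ is null.
\end{theorem}

Decompositions of this type over $\mathbb{Z}$ go back to \cite{BHK} and \cite{Lei}, which treat one transformation. For commuting transformations, Frantzikinakis \cite{Fra} obtained one with an error of small density, and Leng \cite{Len} obtained one for linear iterates with a null error and a Riemann integrable $g$. We need both a null error and a continuous $g$, since the recurrence theorems concern the behavior of $g$ near the single point $z$.

Section~\ref{sec:nil} collects what we need about $\ip^*_r$ sets and nilspaces. In Section~\ref{sec:weights} we prove a convergence theorem for weighted averages, from which Theorem~\ref{thm:structure} is deduced in Section~\ref{sec:structure}. Theorems~\ref{thm:fields} and~\ref{thm:groups} are proved in Section~\ref{sec:proof}, along with some cases of large intersection. Section~\ref{sec:multiplicative} concerns the multiplicative structure of \eqref{eqn:returns} when $V=F$.

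\section{Finite IP sets and nilspaces}
\label{sec:nil}

Throughout, $G$ is a countable abelian group. We use two consequences of Hindman's theorem \cite[Section~2]{BR}. First, given $s$ and a number of colors, there is $r$ such that every coloring of an $\ip_r$ set has a monochromatic $\ip_s$ subset. Second, the intersection of an $\ip^*_r$ set with an $\ip^*_{r'}$ set is $\ip^*_{r''}$ for some $r''$. Write $\mathscr{A}$ for the family of subsets of $G$ that are $\aip^*_r$ for some $r$.

\begin{lemma}
\label{lem:filter}
The family $\mathscr{A}$ is a filter containing no null set. If $\rho$ is an endomorphism of $G$ whose image has finite index, then $\rho^{-1}E\in\mathscr{A}$ for every $E\in\mathscr{A}$.
\end{lemma}
\begin{proof}
Closure under intersections follows from the second fact above. The complement of a null set contains a translate of every finite set, and therefore contains an $\ip_r$ set for every $r$. So no null set is in $\mathscr{A}$.

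The preimage under $\rho$ of an $\ip^*_r$ set is $\ip^*_r$. The image under $\rho$ of an invariant mean is invariant under $\rho(G)$, so the average of its translates over the cosets of $\rho(G)$ is an invariant mean. Hence the preimage of a null set is null.
\end{proof}

A \define{compact $s$-step nilspace} is a compact metric space $(Z,\mathsf{d})$ with closed sets $\cube^n(Z)\subset Z^{\{0,1\}^n}$ of \define{cubes}, subject to the axioms of Antol\'in Camarena and Szegedy \cite{ACS}. Only the following properties will be used; see \cite{Can}.

\begin{enumerate}
\item[(N1)] Constant maps are cubes. Two members of $\cube^{s+1}(Z)$ that agree at all non-zero vertices are equal.
\item[(N2)] Translations of $Z$ are homeomorphisms. If $S$ is an action of $G$ by translations, then $\omega\mapsto S^{\omega\cdot h}z$ is a cube for all $z\in Z$ and $h\in G^n$.
\item[(N3)] There are compact nilspaces $Z=Z_s,\dots,Z_1,Z_0$, with $Z_0$ a point, and compact abelian groups $A_i$ acting freely and continuously on $Z_i$ with quotient $Z_{i-1}$. The group $P^n_i$ of maps $\{0,1\}^n\to A_i$ of degree at most $i$ acts on $\cube^n(Z_i)$ with quotient $\cube^n(Z_{i-1})$.
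\end{enumerate}

The \define{Haar measures} on $Z_i$ and $\cube^n(Z_i)$ are defined inductively as the invariant lifts of those on the quotients. They have full support.

Let $G$ act ergodically on a standard probability space $(Y,\nu)$. The Host--Kra measures \cite{HK} on $Y^{\{0,1\}^n}$ are defined as follows: $\nu^{[0]}=\nu$, and $\nu^{[n+1]}$ is the relatively independent self-joining of $\nu^{[n]}$ over the sets invariant under the diagonal action. Candela and Szegedy identified the Host--Kra factors with nilspaces. We use their result in this form.

\begin{theorem}[{\cite[Theorem~4.2 and Section~5]{CS}}]
\label{thm:cs}
For each $s\in\mathbb{N}$ there are a compact $s$-step nilspace $Z$, an action of $G$ on $Z$ by translations, and a factor map $\pi$ from $(Y,\nu)$ to $Z$ with its Haar measure, such that
\begin{equation*}
\int\bigotimes_{\omega}f_\omega\intd\nu^{[n]}=\int_{\cube^n(Z)}\prod_\omega\mathbb{E}(f_\omega\mid Z)(q(\omega))\intd q
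\end{equation*}
for all $n\le s+1$ and all bounded measurable functions $f_\omega$ on $Y$, $\omega\in\{0,1\}^n$.
\end{theorem}

The next lemma is the nilspace form of the $\ip^*_r$ recurrence of nilsystems; compare \cite{BL18b}.

\begin{lemma}
\label{lem:nilRec}
Let $S$ be an action of $G$ by translations on a compact $s$-step nilspace $Z$. For every $z\in Z$ and $\epsilon>0$, the set $\{u:\mathsf{d}(S^uz,z)<\epsilon\}$ is $\ip^*_r$ for some $r$.
\end{lemma}
\begin{proof}
By (N1) and compactness there is $\eta>0$ such that any $q\in\cube^{s+1}(Z)$ whose non-zero vertices lie in a set of diameter less than $\eta$ has all its vertices at distance less than $\epsilon$ from $q(0)$. Partition $Z$ into finitely many sets of diameter less than $\eta$, and color $u\in G$ by the cell containing $S^uz$. For large $r$, every $\ip_r$ set contains a monochromatic set $\fs(h_1,\dots,h_{s+1})$. The cube $\omega\mapsto S^{\omega\cdot h}z$ then shows that $\mathsf{d}(S^{h_1}z,z)<\epsilon$.
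\end{proof}

We also need the continuity of integrals over cubes with a prescribed edge. Write $e_n=(0,\dots,0,1)\in\{0,1\}^n$.

\begin{lemma}
\label{lem:kernel}
Let $Z$ be a compact $s$-step nilspace and let $n\ge1$. Given bounded measurable functions $g_\omega$ on $Z$, indexed by the vertices $\omega\ne0,e_n$, there is a continuous $K:Z^2\to\mathbb{R}$ such that
\begin{equation*}
\int_{\cube^n(Z)}g(q(0))\,g'(q(e_n))\prod_{\omega\ne0,e_n}g_\omega(q(\omega))\intd q=\iint g(z)g'(z')K(z,z')\intd z\intd z'
\end{equation*}
for all bounded measurable $g$ and $g'$.
\end{lemma}
\begin{proof}
Let $J$ consist of $0$, $e_n$ and at most one other vertex. Affine maps take arbitrary values on $J$, so the restriction $P^n_i\to A_i^J$ is onto for every $i\ge1$. We show by induction on $i$ that, for a Haar random $q\in\cube^n(Z_i)$,
\begin{enumerate}
\item[(a)] the law of $y=q|_J$ is the product Haar measure on $Z_i^J$;
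\item[(b)] $\mathbb{E}(Q\mid y)$ has a continuous version for every continuous $Q$ on $\cube^n(Z_i)$.
\end{enumerate}
Both are trivial for $i=0$. Let a bar denote projection to $Z_{i-1}$. The map $q\mapsto(y,\bar q)$ identifies the quotient of $\cube^n(Z_i)$ by the kernel of $P^n_i\to A_i^J$ with the set of pairs satisfying $\bar y=\bar q|_J$. Given $\bar q$, the point $y$ is uniformly distributed on the $A_i^J$-orbit over $\bar q|_J$. This gives (a), and shows that $y$ and $\bar q$ are conditionally independent given $\bar y$.

Averaging $Q$ over the kernel does not change $\mathbb{E}(Q\mid y)$, and it produces a continuous function of $(y,\bar q)$. That function is a uniform limit of sums of products $Q_1(y)Q_2(\bar q)$ of continuous functions. The conditional expectation of such a product is $Q_1(y)\mathbb{E}(Q_2\mid\bar y)$, which is continuous by induction. This gives (b).

Taking $J=\{0,e_n\}$ proves the lemma for continuous $g_\omega$. In general, approximate each $g_\omega$ in $L^1$ by continuous functions $\tilde g_\omega$ with the same bound. By (a), $q(\omega)$ is independent of $(q(0),q(e_n))$. The conditional expectations of the two products given $(q(0),q(e_n))$ therefore differ almost everywhere by at most a constant times $\sum_\omega\|g_\omega-\tilde g_\omega\|_1$. So the continuous kernels converge uniformly, and their limit is the required $K$.
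\end{proof}

\section{Weighted averages}
\label{sec:weights}

Translates of a correlation function have the same type. A product of correlation functions is again one, as is seen by taking the product of the systems. They are also closed under limits.

\begin{lemma}
\label{lem:closed}
A pointwise limit of correlation functions of type $(m,d)$ is a correlation function of type $(m,d)$.
\end{lemma}
\begin{proof}
Let $I$ be the augmentation ideal of $\mathbb{Z}[G]$ and put $W_0=\mathbb{Z}[G]/I^{d+1}$. The natural map $\iota:G\to W_0$ is polynomial of degree at most $d$, and every polynomial map on $G$ of degree at most $d$ is $\iota$ followed by a homomorphism. In \eqref{eqn:correlation} we may therefore take $W=W_0^m$, with $\phi_l$ equal to $\iota$ in the $l$th coordinate and to zero in the others. Then $a(u)$ is the integral of a fixed continuous function against the joint law of the functions $T^wf_l$. This law is a shift invariant measure on $[-1,1]^{W\times\{1,\dots,m\}}$, and such measures form a weak$^*$ compact set.
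\end{proof}

Fix a non-principal ultrafilter on $\mathbb{N}$. An object is \define{internal} if it is an ultraproduct of standard objects. In particular, an internal correlation function of type $(m,d)$ is a function on the ultrapower ${}^*G$ given by \eqref{eqn:correlation} with internal data. We write $\st$ for the standard part, $\approx$ for equality up to an infinitesimal, and $\E_{u\in\Phi}$ for the average over $\Phi$.

Each non-empty hyperfinite set carries its Loeb probability measure. The standard part of a bounded internal function is Loeb measurable, and its integral is the standard part of the average. Fubini's theorem holds for the Loeb measure of a product \cite{Kei}. The indices $i,j$ below are standard integers.

\begin{definition}
A \define{scale} is a sequence $\Phi_j$ of non-empty hyperfinite subsets of ${}^*G$ such that
\begin{equation*}
|\Phi_i\triangle(\Phi_i+u)|/|\Phi_i|\approx0\qquad\text{whenever }i<j\text{ and }u\in\Phi_j.
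\end{equation*}
A \define{weight sequence} on the scale is a sequence $w=(w_j)$ of non-negative internal functions on ${}^*G$, each bounded by a standard constant that may depend on $j$. Given $i$ and $h\in\Phi_i$, the \define{derived sequence} $w^{i,h}$ is the weight sequence on $(\Phi_j)_{j>i}$ defined by
\begin{equation*}
w^{i,h}_j(u)=w_j(u)\,w_i(u+h).
\end{equation*}
Call $w$ \define{$0$-coherent} if $\st\E_{u\in\Phi_j}w_j(u)$ has a finite limit as $j\to\infty$. Call it \define{$(s+1)$-coherent} if it is $0$-coherent and, for every $i$, the sequence $w^{i,h}$ is $s$-coherent for almost every $h\in\Phi_i$.
\end{definition}

An $(s+1)$-coherent sequence is $s$-coherent. Note that the sets in a scale get smaller as $j$ grows. This allows the weights to concentrate on sets whose densities tend to zero.

The next proposition is the main step. Its proof combines Bergelson's PET induction \cite{Ber87} with the method of testing against dual functions from Walsh's theorem \cite{Wal}. A nonstandard treatment of Walsh's theorem was given by Tao \cite{Tao}.

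\begin{proposition}
\label{prop:weighted}
For all $m,d$ there is $s\in\mathbb{N}$ such that, if $w$ is $s$-coherent and $a$ is an internal correlation function of type $(m,d)$, then $\st\E_{u\in\Phi_j}w_j(u)a(u)$ converges as $j\to\infty$.
\end{proposition}
\begin{proof}
Call two polynomial maps of the same degree $e\ge1$ equivalent if their difference has smaller degree. The \define{complexity} of $\phi_1,\dots,\phi_m$ is $\kappa=(\kappa_d,\dots,\kappa_1)$, where $\kappa_e$ is the number of equivalence classes of degree $e$ among them. Complexities are well ordered lexicographically. We show by induction on $\kappa$, for all $m$ at once, that some $s(\kappa,m)$ works for families of complexity $\kappa$ with at most $m$ members. This suffices, since for each $m$ only finitely many $\kappa$ occur.

If $\kappa=0$ then $a$ is constant, and $0$-coherence is enough. Otherwise collect the factors with constant $\phi_l$ into one function $f$, and renumber so that
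\begin{equation*}
a(u)=\int f\cdot\prod_{l=1}^{m'}T^{\phi_l(u)}f_l\intd\mu,
\end{equation*}
where $\phi_1,\dots,\phi_{m'}$ are non-constant and $\phi_1$ has the least degree $e$. For $h\in{}^*G$ put
\begin{equation*}
a_h(u)=\int\prod_{l=1}^{m'}T^{\phi_l(u+h)-\phi_1(u)}f_l\cdot T^{\phi_l(u)-\phi_1(u)}f_l\intd\mu.
\end{equation*}
The map $\phi_l(\cdot+h)$ is equivalent to $\phi_l$. Subtracting $\phi_1$ leaves $\kappa_{e'}$ unchanged for $e'>e$ and lowers $\kappa_e$ by one. So for every $h$ the family defining $a_h$ has smaller complexity and at most $2m$ members. Let $s(\kappa,m)$ exceed $s(\kappa',2m)$ for each of the finitely many $\kappa'<\kappa$ with entries at most $2m$, and suppose that $w$ is $s(\kappa,m)$-coherent.

Let $\mathscr{H}$ be the Hilbert space obtained from the bounded internal measurable functions on $X$ with the inner product $\st\int f'f''\intd\mu$. Define
\begin{equation*}
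D_j=\E_{u\in\Phi_j}w_j(u)\prod_{l=1}^{m'}T^{\phi_l(u)}f_l.
\end{equation*}
By $0$-coherence the numbers $\E_{u\in\Phi_j}w_j(u)$ have a common standard bound $C$. Hence $(D_j)$ is bounded in $\mathscr{H}$. We must show that $\langle f,D_j\rangle$ converges. We may replace $f$ by its projection on the closed span of the $D_i$. By linearity and boundedness it is then enough to show that $\langle D_i,D_j\rangle$ converges as $j\to\infty$ for each fixed $i$.

Let $j>i$. Expand $\langle D_i,D_j\rangle$ as an average over $v\in\Phi_i$ and $u\in\Phi_j$, and substitute $v=u+h$. The set $\Phi_i$ is invariant under $\Phi_j$ up to an infinitesimal, and $w_i$ and $w_j$ are bounded. Since $T$ preserves $\mu$, we obtain
\begin{equation*}
\langle D_i,D_j\rangle=\int_{\Phi_i}\Big(\st\E_{u\in\Phi_j}w^{i,h}_j(u)\,a_h(u)\Big)\intd h,
\end{equation*}
the integral being with respect to Loeb measure. The integrand is bounded by $C\|w_i\|_\infty$ for all $j$. By the induction hypothesis it converges for almost every $h$. The dominated convergence theorem completes the proof.
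\end{proof}

Scales are produced by a diagonal argument.

\begin{lemma}
\label{lem:scales}
Let $(\Psi_N)$ be a F\o lner sequence and let $I_0,I_1,\dots$ be infinite subsets of $\mathbb{N}$. Suppose we are given countably many real functions $\gamma(N_0,\dots,N_l)$, where $l$ may depend on $\gamma$, each having an iterated limit $\lim_{N_l}\cdots\lim_{N_0}\gamma$. Then there are unlimited $N_j\in{}^*I_j$ such that $\Phi_j=\Psi_{N_j}$ is a scale and each $\gamma(N_0,\dots,N_l)$ is infinitesimally close to its iterated limit.
\end{lemma}
\begin{proof}
For each $n$ choose $N_n^{(n)},N_{n-1}^{(n)},\dots,N_0^{(n)}$, in this order, with $N_j^{(n)}\in I_j$ and $N_j^{(n)}\ge n$. If each is taken large enough in terms of those already chosen, then two things hold. Each $\Psi_{N_j^{(n)}}$ is invariant up to $1/n$ under the F\o lner sets chosen before it. Also, those of the first $n$ functions that have $l\le n$ are within $1/n$ of their limits. Let $N_j$ be the class of the sequence $n\mapsto N_j^{(n)}$.
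\end{proof}

As a first application we recover a weak form of the convergence theorems of Walsh \cite{Wal} and Zorin-Kranich \cite{ZK}.

\begin{corollary}
\label{cor:mean}
The averages of a correlation function converge along every F\o lner sequence, and the limit does not depend on the sequence.
\end{corollary}
\begin{proof}
Otherwise there is a F\o lner sequence along whose even and odd terms the averages have different limits. Apply Lemma~\ref{lem:scales} with $I_j$ the set of integers having the parity of $j$. The constant weights $w_j=1$ are $s$-coherent for every $s$, which contradicts Proposition~\ref{prop:weighted}.
\end{proof}

\section{Proof of Theorem~\ref{thm:structure}}
\label{sec:structure}

Let $a$ be a correlation function of type $(m,d)$, and let $s$ be given by Proposition~\ref{prop:weighted}. The group $G$ acts on $[-1,1]^G$ by $(S^ub)(v)=b(u+v)$. Let $Y$ be the orbit closure of $a$, and put $\xi(b)=b(0)$, so that $a(u)=\xi(S^ua)$.

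If $Q$ is a polynomial in the coordinates, then $u\mapsto Q(S^ua)$ is a linear combination of correlation functions. By Corollary~\ref{cor:mean} its averages have the same limit along all F\o lner sequences. Translating the terms of a F\o lner sequence arbitrarily gives another one, so the ergodic averages of $Q$ converge to a constant uniformly on $Y$. By the Stone--Weierstrass theorem this holds for all continuous $Q$. Thus $Y$ has a unique invariant probability measure $\nu$, which is ergodic. Let $\pi:Y\to Z$ be the $s$-step factor of Theorem~\ref{thm:cs}, and write $S$ also for the action on $Z$.

\begin{proposition}
\label{prop:continuous}
There is a continuous $g:Z\to\mathbb{R}$ such that $\xi=g\circ\pi$ almost everywhere.
\end{proposition}
\begin{proof}
For $z\in Z$ let $\xi^+(z)$ and $\xi^-(z)$ be the limits, as $\epsilon\to0$, of the essential supremum and the essential infimum of $\xi$ on the preimage of the $\epsilon$-ball around $z$. These preimages have positive measure. The function $\xi^+$ is upper semicontinuous and $\xi^-$ is lower semicontinuous. Using a countable base of $Z$ one sees that $\xi^-\circ\pi\le\xi\le\xi^+\circ\pi$ almost everywhere. So it suffices to show that $\xi^-=\xi^+$. Suppose instead that $\xi^-(z)<\alpha<\beta<\xi^+(z)$ for some $z$.

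For each $j\ge1$ choose a set $E_j$ of positive measure in the preimage of the $1/j$-ball around $z$, on which $\xi>\beta$ if $j$ is even and $\xi<\alpha$ if $j$ is odd. Choose a continuous $\theta_j\ge0$ on $Y$ with integral $1$ that is within $1/j$ of $1_{E_j}/\nu(E_j)$ in $L^1(\nu)$. The measures $\sigma_j=\pi_*(\theta_j\nu)$ converge weak$^*$ to the point mass at $z$. Moreover
\begin{equation}
\label{eqn:oscillate}
\int\theta_j\xi\intd\nu\ge\beta-\frac1j\quad(j\text{ even}),\qquad\int\theta_j\xi\intd\nu\le\alpha+\frac1j\quad(j\text{ odd}).
\end{equation}
We will use the $\theta_j$ to build a coherent weight sequence.

Let $0\le n\le s$ and let $\mathbf{i}=(i_1<\dots<i_n)$ be a tuple of positive integers. For a non-zero $\omega\in\{0,1\}^n$ put $i(\omega)=i_l$, where $l$ is least with $\omega_l=1$. For $j\ge1$ larger than all entries of $\mathbf{i}$, define a continuous function on $Y^{\{0,1\}^n}$ by
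\begin{equation*}
Q^{\mathbf{i}}_j(y)=\theta_j(y_0)\prod_{\omega\ne0}\theta_{i(\omega)}(y_\omega).
\end{equation*}
Given a scale $\Phi_0,\Phi_1,\dots$, define a function on $\Phi_0\times\Phi_{i_1}\times\dots\times\Phi_{i_n}$ by
\begin{equation*}
M^{\mathbf{i}}_j(t,h_1,\dots,h_n)=\E_{u\in\Phi_j}Q^{\mathbf{i}}_j\big((S^{t+u+\omega\cdot h}a)_\omega\big).
\end{equation*}
For $t\in\Phi_0$ consider the weights $w_j(u)=\theta_j(S^{t+u}a)$, $j\ge1$. Form the derived sequence at $(i_1,h_1)$, then derive that at $(i_2,h_2)$, and so on. By induction on $n$, the average over $\Phi_j$ of the $j$th term of the resulting sequence is exactly $M^{\mathbf{i}}_j(t,h)$.

We claim that the scale can be chosen so that, for all $\mathbf{i}$, $j$ and $j'$,
\begin{equation}
\label{eqn:inner}
\E_{t,h}M^{\mathbf{i}}_j(t,h)M^{\mathbf{i}}_{j'}(t,h)\approx\int Q^{\mathbf{i}}_j\otimes Q^{\mathbf{i}}_{j'}\intd\nu^{[n+1]}.
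\end{equation}
Fix a F\o lner sequence $(\Psi_N)$, and replace each $\Phi_l$ on the left by $\Psi_{N_l}$ with $N_l$ standard. Let $N_0\to\infty$, using unique ergodicity. Then let $N_{i_1},\dots,N_{i_n}\to\infty$ in turn, using the mean ergodic theorem for $\nu^{[0]},\dots,\nu^{[n-1]}$. The limit is
\begin{equation*}
\int\Big(\E_{u\in\Psi_{N_j}}Q^{\mathbf{i}}_j\circ S^u\Big)\Big(\E_{u\in\Psi_{N_{j'}}}Q^{\mathbf{i}}_{j'}\circ S^u\Big)\intd\nu^{[n]},
\end{equation*}
where $S$ acts diagonally. By the mean ergodic theorem for $\nu^{[n]}$, this tends to the right side of \eqref{eqn:inner} as $N_j,N_{j'}\to\infty$, whether or not $j=j'$. The claim now follows from Lemma~\ref{lem:scales}.

In the right side of \eqref{eqn:inner}, the functions $\theta_j$ and $\theta_{j'}$ sit at the vertices $0$ and $e_{n+1}$. The functions at the other vertices depend only on $\mathbf{i}$. By Theorem~\ref{thm:cs} and Lemma~\ref{lem:kernel}, the right side equals
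\begin{equation*}
\iint K^{\mathbf{i}}\intd\sigma_j\intd\sigma_{j'}
\end{equation*}
for a continuous $K^{\mathbf{i}}$ on $Z^2$ that does not depend on $j$ or $j'$. This tends to $K^{\mathbf{i}}(z,z)$ as $j,j'\to\infty$. Hence, for each $\mathbf{i}$, the sequence $j\mapsto\st M^{\mathbf{i}}_j$ is Cauchy in $L^2$ of the Loeb measure.

There are countably many tuples $\mathbf{i}$. We can therefore choose $j_1<j_2<\cdots$, of alternating parity, along which every one of these sequences converges almost everywhere. By Fubini's theorem, for almost every $t\in\Phi_0$ the weights $w_{j_1},w_{j_2},\dots$ are $s$-coherent on the scale $\Phi_{j_1},\Phi_{j_2},\dots$. Fix such a $t$, and apply Proposition~\ref{prop:weighted} to the internal correlation function $u\mapsto a(t+u)$. It shows that
\begin{equation*}
\st\E_{u\in\Phi_j}\theta_j(S^{t+u}a)\,\xi(S^{t+u}a)
\end{equation*}
converges along $j_1,j_2,\dots$. The ergodic averages of $\theta_j\xi$ converge uniformly on $Y$, so this quantity equals $\int\theta_j\xi\intd\nu$. This contradicts \eqref{eqn:oscillate}.
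\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $g$ be as in Proposition~\ref{prop:continuous}. For $z\in Z$ let $b_z$ be the function $u\mapsto g(S^uz)$. For almost every $b\in Y$ we have $b(u)=\xi(S^ub)=g(S^u\pi b)$ for all $u$. So the compact set $\{b_z:z\in Z\}$ has full measure, and it contains $\supp\nu$.

By the Auslander--Ellis theorem \cite{Aus}, $a$ is proximal to a point of some minimal subset of $Y$. That subset carries an invariant measure, so it equals $\supp\nu$. Thus $a$ is proximal to $b_z$ for some $z$ with $b_z\in Y$.

By Lemma~\ref{lem:closed}, $b_z$ is a correlation function, so $(a-b_z)^2$ is a linear combination of correlation functions. By proximality, some sequence of translates of $a-b_z$ tends to zero pointwise. The averages of $(a-b_z)^2$ therefore tend to zero along some F\o lner sequence. By Corollary~\ref{cor:mean} they do so along every F\o lner sequence, and $a-b_z$ is null.
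\end{proof}

\section{Proof of Theorems~\ref{thm:fields} and~\ref{thm:groups}}
\label{sec:proof}

Theorem~\ref{thm:structure} and Lemmas~\ref{lem:filter} and~\ref{lem:nilRec} immediately give the following.

\begin{corollary}
\label{cor:limit}
In the notation of Theorem~\ref{thm:structure}, $a(u)$ converges along the filter $\mathscr{A}$ to $L=g(z)$. So does $a(\rho u)$, for every endomorphism $\rho$ of $G$ whose image has finite index.
\end{corollary}

It remains to bound $L$ from below. We do this by passing to a system whose correlations do not change under dilation, in the spirit of the strongly stationary systems of Furstenberg and Katznelson \cite{FK91}.

Let $R$ be either a countably infinite field or $\mathbb{Z}$. Put $p_e(\lambda)=\lambda^e$ in the first case and $p_e(\lambda)=\binom{\lambda}{e}$ in the second. Let $\mathbf{e}_{l,e}$, for $1\le l\le k$ and $1\le e\le d$, be the standard basis of $R^{kd}$, and define
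\begin{equation*}
\psi_l(\lambda)=\sum_{e=1}^dp_e(\lambda)\,\mathbf{e}_{l,e}.
\end{equation*}
For a shift invariant probability measure $\tau$ on $\Omega_R=\{0,1\}^{R^{kd}}$ write
\begin{align*}
\Delta(\tau)&=\tau\{x:x(0)=1\},\\
\Gamma(\tau,\lambda)&=\tau\{x:x(0)=x(\psi_1(\lambda))=\dots=x(\psi_k(\lambda))=1\}.
\end{align*}
The polynomial Szemer\'edi theorem says that if $\Delta(\tau)>0$ then $\Gamma(\tau,\lambda)>0$ for some $\lambda\ne0$. It is due to Bergelson and Leibman \cite{BL96} for $\mathbb{Z}$, and to Bergelson, Leibman and McCutcheon \cite{BLM} for fields.

\begin{lemma}
\label{lem:uniform}
There is $c=c(\delta,k,d)>0$, independent of $R$, such that $\Delta(\tau)\ge\delta$ implies $\sup_{\lambda\ne0}\Gamma(\tau,\lambda)\ge2c$.
\end{lemma}
\begin{proof}
Otherwise there are $R_n$ and $\tau_n$ with $\Delta(\tau_n)\ge\delta$ and $\sup_{\lambda\ne0}\Gamma(\tau_n,\lambda)\to0$. We may assume that the $R_n$ are all fields or all $\mathbb{Z}$. Let $R$ be, respectively, a countably infinite subfield of their ultraproduct or $\mathbb{Z}$. Ultralimits of the measures of cylinder sets define a shift invariant measure $\tau$ on $\Omega_R$. It has $\Delta(\tau)\ge\delta$ and $\Gamma(\tau,\lambda)=0$ for all $\lambda\ne0$, contrary to the polynomial Szemer\'edi theorem.
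\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:fields} and~\ref{thm:groups}]
Take $G=V$ and $R=F$ for the first theorem, and $R=\mathbb{Z}$ for the second. In both cases there are maps $\phi_{l,e}:G\to W$ such that
\begin{equation*}
\phi_l(\lambda u)=\sum_{e=1}^dp_e(\lambda)\,\phi_{l,e}(u)\qquad(\lambda\in R,\ u\in G).
\end{equation*}
For fields these are the homogeneous components of $\phi_l$. For $\mathbb{Z}$ this is Newton's interpolation formula. In both cases, multiplication by a non-zero $\lambda\in R$ is an endomorphism of $G$ whose image has finite index. Put
\begin{equation*}
a(u)=\mu(B\cap T^{\phi_1(u)}B\cap\dots\cap T^{\phi_k(u)}B).
\end{equation*}
By Corollary~\ref{cor:limit} there is $L$ such that $a(\lambda u)\to L$ along $\mathscr{A}$ for every $\lambda\ne0$.

For $u\in G$ let $\Lambda_u:R^{kd}\to W$ be the $R$-linear map sending $\mathbf{e}_{l,e}$ to $\phi_{l,e}(u)$. Then $\Lambda_u\psi_l(\lambda)=\phi_l(\lambda u)$. Let $\tau_u$ be the joint law of the indicators of the sets $T^{\Lambda_uv}B$, $v\in R^{kd}$. This is a shift invariant measure on $\Omega_R$ with $\Delta(\tau_u)=\mu(B)$ and $\Gamma(\tau_u,\lambda)=a(\lambda u)$. Let $\tau$ be the weak$^*$ limit of $\tau_u$ along an ultrafilter containing $\mathscr{A}$. Then
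\begin{equation}
\label{eqn:stationary}
\Delta(\tau)=\mu(B)\qquad\text{and}\qquad\Gamma(\tau,\lambda)=L\quad\text{for all }\lambda\ne0.
\end{equation}
Lemma~\ref{lem:uniform} gives $L\ge2c$. Since $a\to L$ along $\mathscr{A}$, the set $\{u:a(u)>c\}$ belongs to $\mathscr{A}$.
\end{proof}

By \eqref{eqn:stationary}, a lower bound that one non-zero $\lambda$ attains in the limit system holds on an $\aip^*_r$ set in the original one. This yields large intersections in the following cases.

\begin{corollary}
In the setting of Theorem~\ref{thm:fields}, suppose either that $k=1$, or that $F$ has characteristic zero and $\phi_1,\dots,\phi_k$ are homogeneous of distinct degrees. Then for every $\epsilon>0$ the set
\begin{equation*}
\{u\in V:\mu(B\cap T^{\phi_1(u)}B\cap\dots\cap T^{\phi_k(u)}B)>\mu(B)^{k+1}-\epsilon\}
\end{equation*}
is $\aip^*_r$ for some $r$.
\end{corollary}
\begin{proof}
We must show that $L\ge\mu(B)^{k+1}$. When $k=1$, the main theorem of \cite{BR}, applied to $\tau$ and $\psi_1$, gives for each $\eta>0$ some $\lambda\ne0$ with $\Gamma(\tau,\lambda)>\mu(B)^2-\eta$. Now use \eqref{eqn:stationary}.

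Suppose that $\phi_l$ is homogeneous of degree $d_l$. Then $\Lambda_u\mathbf{e}_{l,e}=0$ for $e\ne d_l$, so shifts by multiples of these vectors act trivially modulo $\tau$. Let $U_l$ be the shift by $\mathbf{e}_{l,d_l}$ and let $C=\{x:x(0)=1\}$. By \eqref{eqn:stationary},
\begin{equation*}
\tau\big(C\cap U_1^{-n^{d_1}}C\cap\dots\cap U_k^{-n^{d_k}}C\big)=L\qquad(n\in\mathbb{N}).
\end{equation*}
Chu, Frantzikinakis and Host \cite{CFH} proved that, for commuting transformations, distinct $d_l$ and any $\eta>0$, the left side is at least $\tau(C)^{k+1}-\eta$ for some $n\in\mathbb{N}$.
\end{proof}

The case $k=1$ extends the theorem of \cite{BR} to spaces of infinite dimension.

\section{Multiplicative structure}
\label{sec:multiplicative}

Let $V=F$. It is shown in \cite[Section~4]{BR} that $\ip^*_r$ subsets of $F$ meet every multiplicatively central set. So \eqref{eqn:returns} has this property once a null set is added to it. Theorem~\ref{thm:structure} also lets us find infinite configurations inside \eqref{eqn:returns} that mix the two operations. The construction follows the one Bergelson and Hindman \cite{BH} used for $\ip^*$ subsets of $\mathbb{N}$.

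\begin{theorem}
In the setting of Theorem~\ref{thm:fields} with $V=F$, there are distinct non-zero $x_1,x_2,\dots\in F$ such that \eqref{eqn:returns} contains every element
\begin{equation*}
(\cdots((x_{i_1}\circ x_{i_2})\circ x_{i_3})\cdots)\circ x_{i_l}\qquad(l\ge1,\ i_1<\dots<i_l),
\end{equation*}
where each occurrence of $\circ$ may be either addition or multiplication.
\end{theorem}
\begin{proof}
Let $a$ be as in the proof of Theorem~\ref{thm:fields}, and take $g$ and $z$ from Theorem~\ref{thm:structure}, so that $g(z)\ge2c$. The set
\begin{equation*}
E=\{u\ne0:g(S^uz)>3c/2\text{ and }|a(u)-g(S^uz)|<c/2\}
\end{equation*}
lies in \eqref{eqn:returns}, and it belongs to $\mathscr{A}$ by Lemma~\ref{lem:nilRec}. Let $y\in E$. Then $y^{-1}E\in\mathscr{A}$ by Lemma~\ref{lem:filter}. Also $E-y\in\mathscr{A}$, by Lemma~\ref{lem:nilRec} applied at the point $S^yz$.

Suppose that $x_1,\dots,x_n$ have been chosen so that the finite set $E_n$ of the expressions formed from them lies in $E$. The set
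\begin{equation*}
E\cap\bigcap_{y\in E_n}\big((E-y)\cap y^{-1}E\big)
\end{equation*}
belongs to $\mathscr{A}$, so it is infinite. Any element of it other than $x_1,\dots,x_n$ can serve as $x_{n+1}$.
\end{proof}

In particular, all finite sums and all finite products of one infinite sequence are times of polynomial multiple recurrence.

\end{document}
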